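\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\wh}{\widehat}
\newcommand{\tA}{{\widetilde A}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\lam}{\lambda}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Small doubling at high density]
  {Small doubling at high density\\ in cyclic and other abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
By a theorem of Lev, a subset $A$ of a finite cyclic group with
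$|2A|<\frac94|A|$ is efficiently covered by a coset progression or by three
cosets, unless it has density exceeding $1/C$ in a single coset. The
constant $C$ in that theorem is larger than $10^4$. We prove the theorem
with $C=\frac{56}{11}<5.1$, and in every abelian group. We also show that
no constant below $\frac{36}{11}>3.27$ will do, even for cyclic groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

For a finite, nonempty subset $A$ of an abelian group, let
$2A:=\{a+b\colon a,b\in A\}$. The ratio $|2A|/|A|$ is the \emph{doubling
coefficient} of $A$. Kneser's theorem describes the sets for which this ratio
is below $2$. For larger ratios, the structure theorems available in a general
cyclic group $\Z_n$ are informative only for very sparse sets. The purpose of
this paper is to reach sets of density almost $1/5$.

\begin{theorem}\label{t:main}
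Let $A$ be a finite subset of an abelian group $G$ with $|2A|<\frac94|A|$.
Then at least one of the following holds:
\begin{itemize}
\item[i)] $A$ lies in a coset of a finite subgroup $H\le G$ with
  $|A|>C^{-1}|H|$, where $C=\frac{56}{11}$.
\item[ii)] $A\seq P+H$, where $H<G$ is a finite proper subgroup and $P$ is an
  arithmetic progression with $|P|>1$, $|P+H|=|P||H|$, and
    $$ (|P|-1)|H|\le|2A|-|A|. $$
\item[iii)] $A$ meets exactly three cosets of a finite proper subgroup $H<G$,
  these cosets do not form an arithmetic progression, and
    $$ 3|H|\le|2A|-|A|. $$
\end{itemize}
\end{theorem}

The constant is within a factor of $14/9$ of the best possible.

\begin{proposition}\label{p:lower}
Theorem~\ref{t:main} is false with any constant $C<\frac{36}{11}$, even if $G$
is assumed to be finite and cyclic.
\end{proposition}

The closest earlier result is the following.

\begin{theorem}[Lev {\cite[Theorem~1.1]{L}}]\label{t:lev}
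If $A\seq\Z_n$ and $|2A|<\frac94|A|$, then one of the alternatives of
Theorem~\ref{t:main} holds, with $C=3\cdot10^4$ in the first of them.
\end{theorem}

This is the constant of the 2020 version of~\cite{L}; the version quoted
in~\cite{LSe} has $C=2\cdot10^5$. Before that, Deshouillers and
Freiman~\cite{DF} obtained the same trichotomy for $|2A|<2.04|A|$, with
$C=10^9$, and Balasubramanian and Pandey~\cite{BP} raised $2.04$ to $2.1$ under
additional hypotheses. It is shown in~\cite{L} that the coefficient $\frac94$
cannot be increased. Thus, what remained to be improved in
Theorem~\ref{t:lev} was the constant $C$ and the restriction to cyclic groups.

We obtain Theorem~\ref{t:main} from two independent results. For $\tau\ge1$, let
  $$ \delta(\tau):=\frac{3\tau-\tau^2-1}{2\tau-1}
                                 =1-\frac{\tau(\tau-1)}{2\tau-1}. $$
This function is strictly decreasing, it is positive for
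$\tau<\frac12(3+\sqrt5)=2.618\ldots$, and $\delta(9/4)=11/56$.

\begin{theorem}\label{t:arc}
Let $A$ be a nonempty subset of a finite abelian group $G$, and let
$\tau:=|2A|/|A|$. If $|A|<\delta(\tau)|G|$, then some nonprincipal character of
$G$ maps the whole of $A$ into an open half of the unit circle.
\end{theorem}

A map $\lam\colon A\to\Z$ is a \emph{local} (or \emph{Freiman})
\emph{homomorphism} if $\lam(a_1)+\lam(a_2)=\lam(a_3)+\lam(a_4)$ whenever
$a_1,\dotsc,a_4\in A$ satisfy $a_1+a_2=a_3+a_4$. We call $A$ \emph{liftable} if
it has a nonconstant local homomorphism to $\Z$.

\begin{theorem}\label{t:lift}
If $A$ is a finite liftable subset of an abelian group and $|2A|<\frac94|A|$,
then alternative ii) or iii) of Theorem~\ref{t:main} holds.
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{t:main} from Theorems~\ref{t:arc}
and~\ref{t:lift}]
After translating $A$ and passing to a subgroup, we may assume that $0\in A$ and
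that $A$ generates $G$. If $G$ is infinite, then it has a nonzero homomorphism
to $\Z$, whose restriction to $A$ is not constant. Hence $A$ is liftable and
Theorem~\ref{t:lift} applies. If $G$ is finite and $|A|>\frac{11}{56}|G|$, then
i) holds.

In the remaining case $|A|\le\delta(9/4)|G|<\delta(|2A|/|A|)|G|$. Let $\chi$ be
the character given by Theorem~\ref{t:arc}, and let $m$ be its order. We can
write
\begin{equation}\label{e:lambda}
  \chi(a)=e^{2\pi i\lam(a)/m},\qquad a\in A,
\end{equation}
with all the integers $\lam(a)$ in one open interval of length $m/2$. If
$a_1+a_2=a_3+a_4$, then $\lam(a_1)+\lam(a_2)-\lam(a_3)-\lam(a_4)$ is divisible
by $m$ and smaller than $m$ in absolute value, so it is zero. Thus, $\lam$ is a
local homomorphism. It is not constant, because $0\in A$, the set $A$ generates
$G$, and $\chi$ is nonprincipal. Again, Theorem~\ref{t:lift} applies.
\end{proof}

Theorem~\ref{t:arc} also gives structural information beyond the threshold
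$\frac94$. Combining it with the main result of~\cite{L2}, we get the following.

\begin{corollary}\label{c:beyond}
Let $A$ be a nonempty subset of a finite abelian group $G$, not contained in a
proper coset, and let $\tau:=|2A|/|A|$. If $|A|<\delta(\tau)|G|$, then either
alternative ii) of Theorem~\ref{t:main} holds, or there is a proper subgroup
$L<G$ such that the image of $A$ in $G/L$ is Freiman-isomorphic to a set of at
most $3/(3-\tau)$ integers.
\end{corollary}

For instance, the corollary applies whenever $|2A|<\frac52|A|$ and
$|A|\le\frac1{16}|G|$, and in this case the image has at most five elements.

We have not been able to close the gap between Theorem~\ref{t:main} and
Proposition~\ref{p:lower}, and we expect the latter to be sharp.

\begin{conjecture}\label{j:sharp}
Theorem~\ref{t:main} holds with $C=\frac{36}{11}$.
\end{conjecture}

For groups of exponent $2$, the conjecture follows from Even-Zohar's exact
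bound~\cite{EZ} for the affine span of a set with given doubling coefficient.

The proofs in~\cite{DF} and~\cite{L} follow the method of Freiman~\cite{F}: a
large character sum puts \emph{most} of $A$ into a half-circle, and the
remaining elements are then handled combinatorially. Our argument has no
remaining elements. Its main new ingredient, Lemma~\ref{l:key}, shows that if
$\chi(A)$ is not contained in an open half-circle, then
  $$ \Big|\sum_{a\in A}\chi(a)\Big|+\Big|\sum_{s\in 2A}\chi(s)\Big|
                                                          \le|2A|-|A|. $$
We insert this into the same character-sum identity that Freiman used. Green and
Ruzsa~\cite{GR} have earlier confined a whole set to an arc by means of a large
Fourier coefficient of its difference set; their argument requires a very small
density. To prove Theorem~\ref{t:lift} we factor out the ``diameter'' of the set
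and apply Kneser's theorem in the quotient. This device is due to Lev and
Smeliansky~\cite{LSm}, and was adapted to groups with torsion in~\cite{L2}.
Apart from Kneser's theorem, the proof of Theorem~\ref{t:main} is
self-contained.

Section~\ref{s:not} fixes the notation, and Section~\ref{s:kneser} recalls
Kneser's theorem. In Section~\ref{s:nested} we prove a lemma on nested pairs of
sets, from which Theorem~\ref{t:lift} is derived in Section~\ref{s:lift}.
Theorem~\ref{t:arc} and Corollary~\ref{c:beyond} are proved in
Section~\ref{s:char}, and Proposition~\ref{p:lower} in Section~\ref{s:lower}.

\section{Notation}\label{s:not}

Throughout, $G$ is an abelian group, written additively.

\subsection{Groups}
For $B,C\seq G$ we let $B+C:=\{b+c\colon b\in B,\ c\in C\}$. The subgroup
generated by $g\in G$ is $\langle g\rangle$. The \emph{period} of a set
$S\seq G$ is the subgroup $\pi(S):=\{g\in G\colon S+g=S\}$; it is finite if $S$
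is finite and nonempty. A set \emph{meets} a coset if their intersection is
nonempty. A \emph{proper coset} is a coset of a proper subgroup.

\subsection{Characters}
A character of $G$ is a homomorphism from $G$ to the unit circle. For a
character $\chi$ and a finite set $B\seq G$ we write
$\wh B(\chi):=\sum_{b\in B}\chi(b)$. When $G$ is finite, $\sum_{\chi\ne1}$
denotes summation over its nonprincipal characters.

\subsection{Regularity}
Following~\cite{L}, we call a set \emph{regular} if it satisfies alternative ii)
of Theorem~\ref{t:main}, and \emph{singular} if it satisfies alternative iii).

\section{Kneser's theorem and very small doubling}\label{s:kneser}

\begin{theorem}[Kneser~\cite{K}; see also {\cite[Chapter~4]{N}}]\label{t:kneser}
If finite, nonempty subsets $B$ and $C$ of an abelian group satisfy
$|B+C|<|B|+|C|$, then
  $$ |B+C|=|B+H|+|C+H|-|H|,\qquad\text{where } H:=\pi(B+C). $$
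\end{theorem}

We need two standard consequences. The second of them is the abelian case of a
theorem of Olson (see~\cite[Section~5]{L}).

\begin{lemma}\label{l:1.5}
If $D$ is finite, $0\in D$, and $|2D|<\frac32|D|$, then $2D$ is a subgroup
containing $D$.
\end{lemma}

\begin{proof}
Let $H:=\pi(2D)$, and let $m$ be the number of $H$-cosets that $D$ meets. By
Kneser's theorem, $(2m-1)|H|=|2D|<\frac32m|H|$. Hence $m=1$ and $D\seq2D=H$.
\end{proof}

\begin{lemma}\label{l:olson}
If $X$ and $D$ are finite and nonempty, $0\in D$, and $|X+D|<|X|+\frac12|D|$,
then the subgroup $K:=\pi(X+D)$ satisfies $D\seq K$ and $X+D=X+K$.
\end{lemma}

\begin{proof}
By Kneser's theorem, $|D+K|-|K|\le|X+D|-|X|<\frac12|D+K|$. Hence $|D+K|<2|K|$,
and so $D\seq K$. Therefore $X+D=X+D+K=X+K$.
\end{proof}

\section{Nested pairs of sets}\label{s:nested}

The following lemma is the combinatorial core of Theorem~\ref{t:lift}.

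\begin{lemma}\label{l:nested}
Let $D$ and $X$ be finite subsets of an abelian group with $0\in D\seq X$, and
let
  $$ T:=|2X|+|X+D|+|2D|,\qquad E:=T-|X|-|D|. $$
If $T<\frac94(|X|+|D|)$, then there is a finite subgroup $\cH$ for which one of
the following holds:
\begin{itemize}
\item[a)] $X\seq\cH$ and $|\cH|\le E$;
\item[b)] $X\seq\cH\cup(g+\cH)$ for some $g\in X$ with $2g\notin\cH$, and
  $3|\cH|\le E$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|X+D|\ge|X|$ and $|2D|\ge|D|$, we have
\begin{equation}\label{e:E}
  |2X|\le E<\frac54(|X|+|D|).
\end{equation}
If $2X$ is a subgroup, then a) holds with $\cH=2X$. We assume from now on that
$2X$ is not a subgroup.

\begin{claim}\label{m:2X}
We have $|2X|<2|X|$.
\end{claim}

\begin{proof}
Suppose that $|2X|\ge2|X|$. If $|X+D|\ge|X|+\frac12|D|$, then
  $$ T\ge3|X|+\frac32|D|\ge\frac94(|X|+|D|), $$
because $|X|\ge|D|$. This contradicts the hypothesis, so Lemma~\ref{l:olson}
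applies. It gives a finite subgroup $K\supseteq D$ with
  $$ |X+K|-|X|<\frac12|D|\le\frac12|K|. $$
Let $m$ be the number of $K$-cosets that $X$ meets. The set $X$ contains more
than half of each of these cosets, so by the pigeonhole principle $2X$ is a
union of $K$-cosets. As $|2X|\ge2|X|>(2m-1)|K|$, we get $|2X|\ge2m|K|$. In
particular, $m\ge2$. Therefore
  $$ |2X|\ge2m|K|\ge\frac54(m+1)|K|\ge\frac54(|X|+|D|), $$
contradicting~\eqref{e:E}.
\end{proof}

Let $H:=\pi(2X)$, and let $m$ now be the number of $H$-cosets that $X$ meets.
Since $2X$ is not a subgroup, $m\ge2$. By Claim~\ref{m:2X} and Kneser's theorem,
\begin{equation}\label{e:kn}
  |2X|=(2m-1)|H|=2|X|+2h-|H|,\qquad\text{where } h:=|X+H|-|X|.
\end{equation}

\medskip\noindent
\textbf{Case 1: $D\seq H$.}
By~\eqref{e:E} and~\eqref{e:kn} we have $2m-1<\frac54(m+1)$, whence $m=2$. Thus,
$X\seq H\cup(g+H)$ for some $g\in X$, and $|2X|=3|H|$. It follows that
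$2g\notin H$ and $3|H|\le E$, so b) holds with $\cH=H$.

\medskip\noindent
\textbf{Case 2: $D\not\seq H$.}
Fix $d\in D\stm H$. There is an element $x\in X$ with $x+d\notin X+H$, since
otherwise $2X+d\seq2X+H=2X$, which would give $d\in H$. The set $X+D$ contains
the disjoint sets $X$ and $(X\cap(x+H))+d$, and the latter has at least $|H|-h$
elements. Together with~\eqref{e:kn}, this yields
  $$ |2X|+|X+D|\ge(2|X|+2h-|H|)+(|X|+|H|-h)\ge3|X|. $$
The hypothesis on $T$ now gives $|2D|<\frac94|D|-\frac34|X|$. Since $|X|\ge|D|$
and $|2D|\ge|D|$, we conclude that
  $$ |2D|<\frac32|D|\qquad\text{and}\qquad|X|<\frac53|D|. $$
By Lemma~\ref{l:1.5}, the set $K:=2D$ is a subgroup containing $D$. Let
$X_0:=X\cap K$ and $X_1:=X\stm K$. The set $X_1$ is nonempty, as otherwise
$2X=K$.

If $X_1$ met two or more $K$-cosets, we would have
$|2X|\ge|X+D|\ge|K|+2|D|\ge3|D|$. Then $T\ge7|D|$, whereas
$\frac94(|X|+|D|)<6|D|$. Hence $X_1\seq g+K$ for some $g\in X_1$.

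Each of the sets $2X$, $X+D$, and $2D$ contains $K$. In addition, $2X$ contains
the subset $g+X_0$ of $g+K$, and $X+D$ contains the subset $g+D$ of $g+K$. Thus
\begin{equation}\label{e:T}
  T\ge3|K|+|X_0|+|D|.
\end{equation}
If $2g\in K$, then $\cH:=K\cup(g+K)$ is a subgroup containing $X$,
and~\eqref{e:T} gives $E\ge3|K|-|X_1|\ge2|K|=|\cH|$; so a) holds. If
$2g\notin K$, then $2X$ also contains the set $g+X_1$, which lies in a third
$K$-coset. We can then add $|X_1|$ to the right-hand side of~\eqref{e:T}. This
gives $E\ge3|K|$, and b) holds with $\cH=K$.
\end{proof}

\section{Theorem~\ref{t:main} for liftable sets}\label{s:lift}

We first check that the side conditions in ii) and iii) come for free.

\begin{lemma}\label{l:side}
Let $A$ be a finite, nonempty subset of $G$, and let $H\le G$ be a finite
subgroup.
\begin{itemize}
\item[i)] If $A\seq\{c,c+d,\dotsc,c+Nd\}+H$ with $N\ge1$ and
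  $N|H|\le|2A|-|A|$, then $A$ is regular.
\item[ii)] If $A$ meets at most three $H$-cosets and $3|H|\le|2A|-|A|$, then
  $A$ is regular or singular.
\end{itemize}
\end{lemma}

\begin{proof}
i) If two of the $N+1$ cosets $c+id+H$ coincided, then $A$ would lie in a coset
of the subgroup $\langle d\rangle+H$, which would have order at most
$N|H|<|2A|$. This is impossible. So the cosets are distinct, and in particular
$H$ is proper.

ii) If $A$ met at most two cosets, we would have $|2A|\le3|H|<|2A|$. So $A$ meets
exactly three. If they form an arithmetic progression, then $A$ is regular by
i); otherwise it is singular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lift}]
Among the nonconstant local homomorphisms $\lam\colon A\to\Z$, choose one for
which $l:=\max\lam-\min\lam$ is the smallest. Translating $A$ and adding a
constant to $\lam$, we assume that $0\in A$ and $\lam(0)=\min\lam=0$. Let
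  $$ \tA:=\{(a,\lam(a))\colon a\in A\}\seq G\times\Z. $$
Then $|\tA|=|A|$ and, since $\lam$ is a local homomorphism, $|2\tA|=|2A|$. We
identify $G$ with $G\times\{0\}$, and call the second coordinate of an element
of $G\times\Z$ its \emph{height}.

Fix an element $w\in\tA$ of height $l$. Let $\phi$ be the canonical homomorphism
from $G\times\Z$ onto $(G\times\Z)/\langle w\rangle$, and let
  $$ X:=\phi(\tA),\qquad D:=\phi\big(\tA\cap(\tA-w)\big). $$
Thus $0\in D\seq X$. All heights in $\tA$ lie in $[0,l]$, so each element of $X$
has one or two preimages in $\tA$. It has two exactly when it belongs to $D$,
and these two then differ by $w$. Hence $|A|=|X|+|D|$.

Furthermore, each element of $2X$ has at least one preimage in $2\tA$, each
element of $X+D$ has at least two, and each element of $2D$ has at least three.
Since $2D\seq X+D\seq2X$, we obtain
  $$ |2X|+|X+D|+|2D|\le|2A|<\frac94(|X|+|D|). $$
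Therefore Lemma~\ref{l:nested} applies, and $E\le|2A|-|A|$.

Let $\cH$ be the subgroup given by the lemma, let $L:=\phi^{-1}(\cH)$, and let
$H:=L\cap G$. The subgroup $H$ is finite because $\phi$ is injective on $G$.
Since $w\in L$, the heights of the elements of $L$ form the group $(l/N)\Z$ for
some positive divisor $N$ of $l$. Choose $y\in L$ of height $l/N$. Then
$L=H+\langle y\rangle$. Moreover, $H+\langle w\rangle$ has index $N$ in $L$, and
$\langle w\rangle$ has index $|H|$ in $H+\langle w\rangle$. Hence
  $$ |\cH|=N|H|. $$

\medskip\noindent
\textbf{Case 1: alternative a) of Lemma~\ref{l:nested} holds.}
Here $\tA\seq L$, and comparing heights we get $\tA\seq\{0,y,\dotsc,Ny\}+H$.
Also, $N|H|\le E\le|2A|-|A|$. Projecting onto $G$ and using
Lemma~\ref{l:side}~i), we see that $A$ is regular.

\medskip\noindent
\textbf{Case 2: alternative b) holds.}
Here $\tA\seq L\cup(g+L)$ for some $g\in\tA$ with $2g\notin L$. The cosets $L$,
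$g+L$, and $2g+L$ are distinct. Consequently, the map which sends $a\in A$ to
$0$ if $(a,\lam(a))\in L$, and to $1$ otherwise, is a nonconstant local
homomorphism. By the minimality of $l$ we have $l=1$, and so $N=1$. Thus
  $$ L=H+\langle w\rangle\qquad\text{and}\qquad 3|H|\le|2A|-|A|. $$
Let $v$ be the one of the elements $g$ and $g-w$ that has height $0$. Then $\tA$
is the union of the four sets
  $$ A_{ij}:=\tA\cap(iw+jv+H),\qquad i,j\in\{0,1\}. $$
The nine cosets $iw+jv+H$ with $i,j\in\{0,1,2\}$ are distinct, since the height
determines $i$, and the $L$-coset determines $j$. We view them as a $3\times3$
array.

Suppose that all four sets $A_{ij}$ are nonempty. The four corners of the array
contain the sets $2A_{ij}$, of total size at least $|A|$. The four side cosets
contain the sets
  $$ A_{00}+A_{01},\quad A_{01}+A_{11},\quad A_{11}+A_{10},\quad
                                                         A_{10}+A_{00}. $$
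Each of these is at least as large as its first summand, so their total size is
also at least $|A|$. The central coset contains a translate of every $A_{ij}$,
and hence at least $\frac14|A|$ elements of $2\tA$. Altogether
$|2A|\ge\frac94|A|$, a contradiction.

Thus $\tA$, and with it $A$, meets at most three $H$-cosets. By
Lemma~\ref{l:side}~ii), the set $A$ is regular or singular.
\end{proof}

\section{Character sums and rectification}\label{s:char}

\begin{lemma}\label{l:key}
Let $A$ and $B$ be finite, nonempty subsets of an abelian group, let $S:=A+B$,
and let $\chi$ be a character. If $\chi(A)$ is not contained in an open half of
the unit circle, then
  $$ |\wh B(\chi)|+|\wh S(\chi)|\le|S|-|B|. $$
\end{lemma}

\begin{proof}
The convex hull of $\chi(A)$ contains $0$, as otherwise a separating line would
place $\chi(A)$ in an open half-circle. So there are weights $\mu(a)\ge0$ with
  $$ \sum_{a\in A}\mu(a)=1\qquad\text{and}\qquad
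                                       \sum_{a\in A}\mu(a)\chi(a)=0. $$
Choose complex numbers $u$ and $v$ of modulus $1$ with
$u\wh B(\chi)=|\wh B(\chi)|$ and $v\wh S(\chi)=|\wh S(\chi)|$, and define the
nonnegative functions
  $$ p(g):=1+\Re(u\chi(g)),\qquad q(g):=1-\Re(v\chi(g)). $$
By the choice of the weights, every group element $g$ satisfies
  $$ \sum_{a\in A}\mu(a)\,p(g-a)=\sum_{a\in A}\mu(a)\,q(g+a)=1. $$
Since $a+B\seq S$ for each $a\in A$, it follows that
\begin{align*}
  |B|+|\wh B(\chi)|=\sum_{b\in B}p(b)
    &=\sum_{a\in A}\mu(a)\sum_{b\in B}p(b)\,q(a+b)\\
    &\le\sum_{a\in A}\mu(a)\sum_{s\in S}p(s-a)\,q(s)
     =\sum_{s\in S}q(s)=|S|-|\wh S(\chi)|. \qedhere
\end{align*}
\end{proof}

\begin{remark}
The lemma is sharp. For $A=B=\{0,1,2,4,8\}\seq\Z_{16}$ and $\chi(g)=(-1)^g$ we
have $\wh B(\chi)=\wh S(\chi)=3$ and $|S|-|B|=6$. The same set underlies the
proof of Proposition~\ref{p:lower}.
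\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:arc}]
Write $n:=|G|$, $k:=|A|$, $\alpha:=k/n$, $S:=2A$, and $t:=\tau-1$. If $t=0$, then
$A$ is a coset, which is proper since $\alpha<\delta(1)=1$. Some nonprincipal
character is then constant on $A$, and we are done.

Let $t>0$, and suppose that no nonprincipal character maps $A$ into an open
half-circle. By Lemma~\ref{l:key} with $B=A$,
\begin{equation}\label{e:sum}
  |\wh A(\chi)|+|\wh S(\chi)|\le tk,\qquad\chi\ne1.
\end{equation}
For all $x,z\ge0$ we have
  $$ (x+z)\big(t^2(2t+1)x^2+z^2\big)-2t(t+1)^2x^2z
                               =(z-tx)^2\big(z+(2t+1)x\big)\ge0. $$
We take $x=|\wh A(\chi)|$ and $z=|\wh S(\chi)|$, use~\eqref{e:sum}, and divide
by $t$. This gives
\begin{equation}\label{e:point}
  2\tau^2|\wh A(\chi)|^2|\wh S(\chi)|
    \le k\big(t^2(2\tau-1)|\wh A(\chi)|^2+|\wh S(\chi)|^2\big),
                                                          \qquad\chi\ne1.
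\end{equation}

The equation $a_1+a_2=s$ has $k^2$ solutions with $a_1,a_2\in A$ and $s\in S$.
By orthogonality, the sum of $\wh A(\chi)^2\overline{\wh S(\chi)}$ over all
characters is therefore $nk^2$. The principal character contributes $\tau k^3$,
whence
  $$ \sum_{\chi\ne1}|\wh A(\chi)|^2|\wh S(\chi)|\ge nk^2(1-\tau\alpha). $$
Also, by Parseval's identity,
  $$ \sum_{\chi\ne1}|\wh A(\chi)|^2=nk(1-\alpha),\qquad
     \sum_{\chi\ne1}|\wh S(\chi)|^2=\tau nk(1-\tau\alpha). $$
Summing~\eqref{e:point} over all $\chi\ne1$ and dividing by $nk^2$, we obtain
  $$ 2\tau^2(1-\tau\alpha)\le t^2(2\tau-1)(1-\alpha)+\tau(1-\tau\alpha). $$
Moving the last term to the left and dividing by $2\tau-1$, we get
  $$ \tau(1-\tau\alpha)\le(\tau-1)^2(1-\alpha). $$
This is equivalent to $(2\tau-1)\alpha\ge3\tau-\tau^2-1$, that is, to
$\alpha\ge\delta(\tau)$, contrary to the assumption.
\end{proof}

For Corollary~\ref{c:beyond} we use the following result.

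\begin{theorem}[Lev {\cite[Theorem~2]{L2}}]\label{t:torsion}
Let $F$ be a finite abelian group, let $B\seq F\times\Z$ be finite and nonempty,
and let $s$ be the size of the projection of $B$ onto $\Z$. If
$|2B|<3(1-\frac1s)|B|$, then $B\seq P+H$ for some subgroup $H\le F\times\{0\}$
and some arithmetic progression $P$ with $|P|\ge3$ and
$(|P|-1)|H|\le|2B|-|B|$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{c:beyond}]
Since $\delta(\tau)>0$, we have $\tau<3$. Let $\chi$ be the character given by
Theorem~\ref{t:arc}, let $L:=\ker\chi$, and define $\lam$ as
in~\eqref{e:lambda}. For $a_1,\dotsc,a_4\in A$ we have $a_1+a_2-a_3-a_4\in L$ if
and only if $\lam(a_1)+\lam(a_2)=\lam(a_3)+\lam(a_4)$. Thus, the image of $A$ in
$G/L$ is Freiman-isomorphic to $\lam(A)$.

Let $s:=|\lam(A)|$. If $s>3/(3-\tau)$, then $\tau<3(1-\frac1s)$, and
Theorem~\ref{t:torsion} applies to the set
$B:=\{(a,\lam(a))\colon a\in A\}\seq G\times\Z$, which has $|B|=|A|$ and
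$|2B|=|2A|$. Projecting onto $G$ and using Lemma~\ref{l:side}~i), we conclude
that $A$ is regular.
\end{proof}

\section{Proof of Proposition~\ref{p:lower}}\label{s:lower}

The set $B:=\{0,1,2,4,8\}\seq\Z_{16}$ has the eleven-element sumset
  $$ 2B=\{0,1,2,3,4,5,6,8,9,10,12\}. $$
For a positive integer $t$, let $n:=144t$, and let $F<\Z_n$ be the subgroup of
index $16$; thus $|F|=9t$. Let $A_0$ be any subset of $F$ of size $8t+1$, let
$A_i:=i+F$ for $i\in\{1,2,4,8\}$, and let $A$ be the union of these five sets.
By the pigeonhole principle, every sum $A_i+A_j$ is a full $F$-coset. Hence
  $$ |A|=44t+1,\qquad|2A|=99t<\frac94|A|,\qquad|2A|-|A|=55t-1<\frac n2. $$
As $1,2\in A$, the set $A$ is not contained in a proper coset. Since
$|A|/n\to11/36$ as $t\to\infty$, alternative i) of Theorem~\ref{t:main} fails
for any fixed $C<36/11$ once $t$ is large. It remains to show that $A$ is
neither regular nor singular.

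\begin{claim}\label{m:rigid}
The set $A$ is not liftable.
\end{claim}

\begin{proof}
Let $\lam\colon A\to\Z$ be a local homomorphism, and let $a\in A_1$ be a point
where $\lam$ attains its maximum on $A_1$. The relations $a+a=(a+f)+(a-f)$, with
$f\in F$, show that $\lam$ is constant on $A_1$. Any two elements $b,b'$ of the
same set $A_i$ satisfy $b+a=b'+a'$ with some $a'\in A_1$. Hence $\lam$ takes a
constant value $\lam_i$ on each $A_i$. From the equalities
  $$ 2A_8=2A_0,\quad 2A_4=A_0+A_8,\quad 2A_2=A_0+A_4,\quad 2A_1=A_0+A_2 $$
we find, in turn, that $\lam_8$, $\lam_4$, $\lam_2$, and $\lam_1$ are equal to
$\lam_0$.
\end{proof}

Suppose that $A$ is regular, so that $A\seq\{c,c+d,\dotsc,c+Nd\}+H$ with $H$
proper and $N|H|\le|2A|-|A|<n/2$. Since $A$ is not contained in a proper coset,
$d$ generates $\Z_n/H$, and this group has order greater than $2N$. The map
sending each $a\in A$ to the index $i\in\{0,\dotsc,N\}$ with $a\in c+id+H$ is
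then a nonconstant local homomorphism. This contradicts Claim~\ref{m:rigid}.

Finally, suppose that $A$ is singular, with the subgroup $H$. Then
$44t<|A|\le3|H|<55t$, so the index of $H$ is $8$ or $9$. If the index is $8$,
then $A$ meets four $H$-cosets. If it is $9$, then $F+H=\Z_n$ and $A$ meets all
nine of them. Either way we have a contradiction, and the proposition
follows. \qed

\end{document}
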